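\documentclass[12pt]{amsart}

\newtheorem{THM}{Theorem}
\newtheorem{LMA}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\drop}{\smallsetminus}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Round half-plane property matroids]{The large round matroids with the half-plane property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all round matroids of sufficiently large rank that have the
half-plane property. The simple ones are uniform matroids, restrictions of
one family of frame matroids, and exceptions indexed by Dynkin diagrams.
We also find, in large rank, the unique largest simple matroid with the
half-plane property and no $U_{2,\ell+2}$-minor. The same matroid is extremal
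among Rayleigh matroids and among balanced matroids.
\end{abstract}

\maketitle

Which matroids behave like electrical networks? The half-plane property is
one way of making this question precise, and the answer is known in only a few
settings. Choe, Oxley, Sokal, and Wagner \cite{COSW} settled it for binary and
for ternary matroids. Wagner and Wei \cite{WW} completed the case of seven
elements, and showed that the non-representable V\'amos matroid has the
property. Kummer and Sert \cite{KS} reached eight elements. Here we give a
complete answer (Theorem 11), with no assumption of representability, for
matroids of large rank that are \emph{round}: that is, in which any two
cocircuits meet. These are the matroids with no vertical separation of any
order, and are the analogues of complete graphs. Most of the argument uses only
negative correlation of pairs of elements (Theorem 10). As an application we
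extend Heller's bound \cite{He} on the size of a regular matroid to all
balanced matroids of large rank with no long line minor, round or not
(Theorem 12).\\

We follow Oxley \cite{Ox} for matroid terminology. Let $M$ be a matroid on $E$,
and let $M(y)=\sum_B\prod_{e\in B}y_e$, summed over the bases $B$ of $M$. Then
$M$ has the \emph{half-plane property (HPP)} if $M(y)\neq0$ whenever all the
$y_e$ have positive real part. Put
$$\Delta M\{e,f\}=M_e^fM_f^e-M_{ef}M^{ef},$$
where a subscript denotes differentiation and a superscript denotes setting a
variable to zero. The matroid is \emph{Rayleigh} \cite{CW} if these differences
are nonnegative for all positive $y$. It is \emph{balanced} \cite{FM} if they are
nonnegative at $y=(1,\ldots,1)$ in every minor. We need the following known
facts.\\
$\bullet$\ HPP matroids are Rayleigh, and Rayleigh matroids are balanced \cite{CW}.\\
$\bullet$\ Uniform matroids are HPP, as are minors and duals of HPP matroids
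\cite{COSW}.\\
$\bullet$\ A real form $P$ is \emph{hyperbolic} with respect to $a$ if
$P(a)\neq0$ and $t\mapsto P(b+ta)$ has only real zeros for every real $b$.
In that case the component of $\{P\neq 0\}$ containing $a$ is a convex cone,
$P$ is hyperbolic with respect to each point of this cone, and $P(z)\neq0$
whenever $\mathrm{Re}(z)$ lies in it \cite{Ga}. The HPP says that $M(y)$ has
such a cone containing the open positive orthant.\\
$\bullet$\ For each $n$, every round matroid of sufficiently large rank has a
minor isomorphic to $U_{n,2n}$, to $M(K_n)$, or to the bicircular matroid
$B(K_n)$ (Geelen and Kabell \cite{GK}).

Note that $M$ is round if and only if $E$ is not the union of two proper flats,
if and only if every cocircuit spans. Roundness is preserved by contraction and
simplification. A line is \emph{long} if it has at least three points.

The closest earlier work concerns sixth-root-of-unity matroids, all of which are
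HPP \cite{COSW}. The largest of these were found by Oxley, Vertigan, and Whittle
\cite{OVW}. The highly connected ones are described in \cite{CGOZ}, subject to
announced results of matroid structure theory. Our use of spikes and of
extensions of cliques follows Geelen and Nelson \cite{GN}. The corresponding
extremal problem for complex-representable matroids is solved in \cite{GNW}.\\

We begin with the matroids that occur in the answer. Let $x_1,\ldots,x_{r-1},v$
be a basis of $\RR^r$ and let $k\geq2$. Define $T(r,k)$ to be the matroid of the
vectors
$$v,\qquad x_i-x_j\ \ (i<j),\qquad x_i-\alpha v\ \ (\alpha=1,\ldots,k).$$
Thus $T(r,2)\cong M(K_{r+1})$. These matroids appear in \cite{OVW} for $k=3$,
and in Semple \cite{Se} in general.

For the second family, label the vertices of $K_4$ by $1,2,3,4$, and let $L_i$
be the line spanned by the triangle avoiding vertex $i$. A \emph{core} is a
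simple rank three matroid $R$ consisting of $M(K_4)$ together with $k_i$
\emph{extra} points on $L_i$ for each $i$, where at least three of the $k_i$ are
positive. Put
$$\kappa(R)=\sum_{i=1}^4\frac{k_i}{k_i+1}.$$
Up to order, and omitting zeros, $\kappa<2$ holds for
$$(1,1,k),\quad(1,2,2),\quad(1,2,3),\quad(1,2,4),$$
and $\kappa=2$ holds for
$$(1,1,1,1),\quad(2,2,2),\quad(1,3,3),\quad(1,2,5).$$
These are the arm lengths of the Dynkin diagrams $D_{k+3},E_6,E_7,E_8$ and of the
extended diagrams $\tilde D_4,\tilde E_6,\tilde E_7,\tilde E_8$.

Let $K_n(R)$ be the generalized parallel connection of $M(K_n)$ and $R$ along
$K_4$. Explicitly, for a set $F$ of edges of $K_n$ and a set $Y$ of extra points,
\begin{equation}\label{gpc}
\rk(F\cup Y)=\rk(F)+\rk_{R/\pi}(Y).
\end{equation}
Here $\pi$ is the partition of $\{1,2,3,4\}$ induced by the components of $F$,
and $R/\pi$ is obtained by contracting the edges of $K_4$ that lie within blocks
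of $\pi$.

\begin{PROP}
A core $R$ is HPP if and only if one of the following holds:\\
\textup{(a)}\ $\kappa\leq2$, and the only long lines are $L_1,\ldots,L_4$;\\
\textup{(b)}\ $\kappa<2$, and there is exactly one other long line, consisting of
three extra points;\\
\textup{(c)}\ every $k_i=1$, and there is exactly one other long line, consisting
of the four extra points.
\end{PROP}
\begin{proof}
Use variables $x_{kl}$ for the edges and $y_p$ for the extra points. Let $s_k$
and $q_k$ be the sums of $y_p$ and of $y_p^2$ over the extra points on $L_k$.
Let $b_{kl}$ be the sum of $y_py_{p'}$ over the pairs of extra points
$p\in L_k$, $p'\in L_l$ that are collinear with the edge $kl$. Define a symmetric
matrix $G(y)$ by
$$G_{kk}=\tfrac14s_k^2+\tfrac12q_k,\qquad
G_{kl}=-\tfrac14s_ks_l-\tfrac12b_{kl}.$$
Whenever $\{i,j,k,l\}=\{1,2,3,4\}$, put $x'_{kl}=x_{kl}+\frac12(s_i+s_j)$.
Let $\tau$ be the spanning tree polynomial of $K_4$ and $\Lambda$ its weighted
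Laplacian. We claim that
\begin{equation}\label{normal}
R(x,y)=\tau(x')-\tr\big(\Lambda(x')G(y)\big)-C(y)
\end{equation}
for a cubic form $C$ in $y$ alone.

The terms of degree zero in $y$ agree. Two edges form a basis with an extra
point of $L_k$ unless both lie in $L_k$. If they do form a basis, exactly two
edges of $L_k$ complete them to a spanning tree; otherwise none does. So the
terms of degree one agree. In degree two, the coefficient of $x_{kl}$ in
$\tau(x')$ is
$$s_is_j+(s_i+s_j)(s_k+s_l)+\tfrac34(s_k+s_l)^2.$$
Its coefficient in $R$ is the same, with the last term replaced by
$\frac12((s_k+s_l)^2-q_k-q_l)-b_{kl}$. The difference is
$G_{kk}+G_{ll}-2G_{kl}$, which proves (\ref{normal}).

If every $b_{kl}$ is zero we can identify $C$. Let $e_3$ denote the third
elementary symmetric function, and let $m=\sum_{i\neq k}s_is_k^2$. At $x=0$,
$$\tau(x')=\tfrac74e_3(s)+\tfrac34m,\qquad
\tr(\Lambda G)=\tfrac34e_3(s)+\tfrac14m+\tfrac12\sum_{i\neq k}s_iq_k.$$
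The difference enumerates the triples of extra points not contained in a single
$L_k$. Hence $C$ is the sum of $y_py_{p'}y_{p''}$ over those of these triples
that are collinear.

Let $X$ be the leading $3\times3$ submatrix of $\Lambda(x')$. Then
$\Lambda(x')=VXV^{\mathsf T}$, where $V$ is the $3\times3$ identity matrix with
the row $(-1,-1,-1)$ appended. With $N=V^{\mathsf T}GV$, equation (\ref{normal})
becomes
$$R=\det X-\tr(XN(y))-C(y),$$
and $(X,y)$ is a system of linear coordinates. Since $R>0$ when $x>0$ and
$y\geq0$, the HPP is equivalent to hyperbolicity with respect to one, and then
every, point $(A,0)$ with $A$ positive definite. We show that this is equivalent
to the following condition, for all real $y$:
\begin{equation}\label{crit}
N(y)\ \text{is positive semidefinite and}\ \ C(y)^2\leq4\det N(y).
\end{equation}
If $R$ is hyperbolic then $t^3\det A-t\tr(AN)-C$ has real zeros, so that
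$4(\tr AN)^3\geq27C^2\det A$ for all positive definite $A$. Thus $N$ is
semidefinite. The infimum of $(\tr AN)^3/\det A$ is $27\det N$, so
(\ref{crit}) follows.

Conversely, for $|c|\leq2$ the form $\det Y-u^2\tr Y-cu^3$ is hyperbolic with
respect to $(I,0)$. Indeed, we may diagonalize the symmetric matrix $Y$, and
then the form is the determinant of a Hermitian matrix with the same diagonal
and with entries $u,u,ue^{i\theta}$ above it, where $2\cos\theta=-c$. It is
therefore hyperbolic with respect to every $(A,0)$ with $A$ positive definite.
When $N$ is definite, the substitution $Y=N^{1/2}XN^{1/2}$, $u=\sqrt{\det N}$,
$c=C/u$ shows that $R(X+tI,y)$ has only real zeros. When $N$ is singular we have
$C=0$, and we take a limit. This establishes the criterion (\ref{crit}).

Let $g(y)$ be the sum of the entries of $G(y)$. For $\xi\in\RR^4$ we have
$\xi^{\mathsf T}G(y)\xi=g(\xi y)$, where $\xi y$ is obtained by multiplying the
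variables on $L_k$ by $\xi_k$. So $N(y)$ is always semidefinite if and only if
the quadratic form $g$ is. Suppose that $y_py_{p'}$ occurs in some $b_{kl}$.
Then $g$ vanishes on the indicator vector of $\{p,p'\}$, while this vector pairs
negatively with that of an extra point on a third line. Hence $g$ is not
semidefinite. We may therefore assume that all $b_{kl}=0$, and then
$$g=\tfrac12\sum_i(s_i^2+q_i)-\tfrac14\Big(\sum_is_i\Big)^2.$$
By the Cauchy--Schwarz inequality this is semidefinite exactly when
$\kappa\leq2$. That settles the case $C=0$, which is (a). Assume now that
$C\neq0$.

Suppose that $\kappa=2$. Then $g$ vanishes at the vector $y^0$ equal to
$1/(k_i+1)$ on $L_i$. If $\xi$ has nonzero entries summing to zero, then
$N(y^0/\xi)$ is singular, so (\ref{crit}) requires $C(y^0/\xi)=0$. This says
that $\sum_lC_l\xi_l=0$, where $C_l$ is the part of $C(y^0)$ coming from triples
that avoid $L_l$. Thus the $C_l$ are equal, and so all positive, which forces
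(c). In case (c), with $D=\mathrm{diag}(y)$,
$$N=(V^{\mathsf T}DV)(V^{\mathsf T}V)^{-1}(V^{\mathsf T}DV),$$
so that $4\det N=e_3(y)^2=C^2$ and (\ref{crit}) holds.

Finally suppose that $\kappa<2$, say with $k_1=1$ and $k_4=0$. By homogeneity we
may give the extra point of $L_1$ the value $1$. Then
$$16\det N=3q_2q_3+s_2^2q_3+q_2s_3^2-s_2^2s_3^2.$$
If $C$ has two terms, give the remaining points of one the value $1$, those of
the other the value $-1$, and all further points the value $0$. Then
$16\det N=12<16=4C^2$, so (\ref{crit}) fails. Otherwise $C=ut$, for variables $u$
on $L_2$ and $t$ on $L_3$. If $k_2=1$ then $16\det N=4u^2q_3\geq4C^2$. The other
cases of (b) are restrictions of the one with $(k_2,k_3)=(2,4)$. There, let $w$
be the second variable on $L_2$, and $z$ the mean of the other three on $L_3$.
Since $q_3\geq t^2+3z^2$,
\begin{eqnarray*}
16\det N-4C^2&=&(4u^2+2uw+4w^2)q_3-2uw(t+3z)^2-4u^2t^2\\
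&\geq&(2wt-3uz)^2+3(u-2w)^2z^2.
\end{eqnarray*}
So (\ref{crit}) holds in case (b).
\end{proof}

\begin{PROP}
Every $T(r,k)$ is HPP. If a core $R$ is HPP, then so is $K_n(R)$ for every
$n\geq4$.
\end{PROP}
\begin{proof}
Consider a connected graph with a set of at least two terminal vertices, and
with edge weights of positive real part. Let $\Lambda$ be its Laplacian. Let
$F_0$ enumerate the spanning forests with exactly one terminal in each tree. Let
$F_{\alpha\beta}$ enumerate those in which one tree contains just the terminals
$\alpha,\beta$ and every other tree contains exactly one terminal. By the
all-minors matrix-tree theorem \cite{Ch}, $F_0$ is the determinant of the
non-terminal block of $\Lambda$. This block has positive definite real part, so
$F_0\neq0$. By the same theorem, the Schur complement $\Lambda'$ on the
terminals is the Laplacian with weights $c_{\alpha\beta}=F_{\alpha\beta}/F_0$.
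If $\xi$ is a nonconstant real vector on the terminals and $h$ is its harmonic
extension, then
\begin{equation}\label{accr}
\mathrm{Re}(\xi^{\mathsf T}\Lambda'\xi)=\mathrm{Re}(h^*\Lambda h)>0.
\end{equation}

For $T(r,k)$, regard $x_i-x_j$ as an edge $ij$, and $x_i-\alpha v$ as an edge
from $i$ to a terminal $\alpha$. The basis-generating polynomial is
$$y_vF_0+\sum_{\alpha<\beta}F_{\alpha\beta}
=F_0\cdot\big(y_v+\tfrac12\tr\Lambda'\big),$$
which is nonzero by (\ref{accr}).

For $K_n(R)$, take the vertices of $K_4$ as terminals. We claim that the
basis-generating polynomial is $F_0\cdot R(c,y)$. By (\ref{gpc}), the terms of
degree three and two in the extra variables agree, the latter by the formula for
$c_{\alpha\beta}$. In degree zero, the spanning tree polynomial of $K_n$ is
$F_0\tau(c)$. The coefficient of an extra variable on $L_k$ is obtained from
this by applying $\frac12\sum_e\partial/\partial x_e$, summed over the three
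edges of $L_k$, just as in the proof of (\ref{normal}). For edges $e$ of $K_4$,
neither $F_0$ nor any of the differences $c_{\alpha\beta}-x_{\alpha\beta}$
involves $x_e$. So the terms of degree one agree as well.

By (\ref{accr}), $(\mathrm{Re}(c),0)$ lies in the hyperbolicity cone of $R$,
while $(0,\mathrm{Re}(y))$ lies in its closure. Their sum lies in the cone, and
so $R(c,y)\neq0$.
\end{proof}

We turn to the converse. The next two lemmas deal with the uniform and
bicircular outcomes of the theorem of Geelen and Kabell.

\begin{LMA}
For all sufficiently large $n$, every $3$-connected HPP matroid with a
$U_{n,2n}$-minor is uniform.
\end{LMA}
\begin{proof}
By Seymour's Splitter Theorem (see \cite{Ox}) and duality, it suffices to treat
a $3$-connected HPP matroid $M$ such that $M\drop f$ is uniform of rank and corank
at least $n\geq13$. Suppose that $f$ lies in a nonspanning circuit $C$.
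Contracting an element outside $C$ leaves $C$ a circuit, since $C-f$ is a flat
of $M\drop f$. By contracting elements outside $C$ and inside $C-f$, we reach a
minor in which the pair $(c,r)=(|C|,\rk M)$ is $(12,12)$ if originally
$|C|\geq12$, and is $(3,5)$ otherwise. This minor has $m>n$ elements outside $C$.

Set $y_e=1$ on $C$ and $y_e=t/m$ elsewhere. By the HPP and homogeneity, the
resulting polynomial in $t$ has only real zeros. No basis contains $C$. On the
other hand, a nonspanning independent set spans at most one further element,
because $M\drop f$ is uniform. So all but a fraction $O(1/m)$ of the $r$-sets
meeting $C$ in a given proper subset are bases. If there were such examples with
$m\to\infty$, then the limit
$$\sum_{i=1}^c\binom ci\frac{t^{r-c+i}}{(r-c+i)!}$$
would have only real zeros. For $(3,5)$ it is $t^3(60+15t+t^2)/120$, which does
not. For $(12,12)$ write it as $12t\prod_j(1+\rho_jt)$. Newton's identities give
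$$\sum\rho_j=\tfrac{11}4,\qquad\sum\rho_j^2=\tfrac{209}{144},\qquad
\sum\rho_j^3=\tfrac{143}{192}.$$
If the $\rho_j$ were real they would be positive. But
$\frac{11}4\cdot\frac{143}{192}<(\frac{209}{144})^2$, contrary to the
Cauchy--Schwarz inequality.
\end{proof}

Part (a) of the next lemma is a version, for arbitrary spikes, of a calculation
of Huh, Schr\"oter, and Wang \cite{HSW}.

\begin{LMA}
\textup{(a)}\ Suppose that $\{e,a_i,b_i\}$ is a triangle of $M$ for
$1\leq i\leq n$, and that $\{f,a_1,\ldots,a_n\}$ is a circuit of $M/e$ of size
$n+1$. If $n\geq5$, or if $n=4$ and this circuit is dependent in $M$, then $M$
is not balanced.\\
\textup{(b)}\ The matroid $B(K_{15})$ is not balanced.
\end{LMA}
\begin{proof}
(a) Restrict to the named elements, and set all variables to $1$. Then
$$M_{ef}=M^{ef}=n2^{n-1},\qquad M_e^f=2^n,\qquad M_f^e=n(n-1)2^{n-2}+u,$$
where $u\leq2^n$ counts the bases consisting of $f$ and one element of each pair
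$\{a_i,b_i\}$. Thus $\Delta M\{e,f\}=2^n(u-n2^{n-2})$, which is negative in both
cases.

(b) Take a path of length six and double each edge. Add an edge $e$ joining its
ends and a loop $f$ at its middle vertex. The bicircular matroid $M$ of this
graph is a minor of $B(K_{15})$. A doubled path of length $m$ has $(3^m-1)/2$
bicircular bases. If a loop is added at one end, or at both ends, then the number
of bases containing the added loops is $(3^m+1)/2$, or $(3^m-1)/2$, respectively.
A doubled $m$-cycle has $3^m+1-2^m$ bases. Hence
$$M^{ef}=364,\quad M_{ef}=2\cdot14\cdot13=364,\quad M_f^e=14^2,\quad M_e^f=666,$$
and $\Delta M\{e,f\}=-1960$.
\end{proof}

It remains to understand balanced matroids with a large $M(K_n)$-minor. By a
\emph{clique} in $M$ we mean a restriction $K$ identified with the cycle matroid
of the complete graph on some vertex set $X$. We write $K[Y]$ for the set of
edges within $Y\subseteq X$, and $K-i$ for $K[X-i]$. The \emph{depth} of $K$ is
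the rank of $M/K$.

When $K$ is spanning, the \emph{support} of an element $f$ is the set $S$ of
vertices $i$ with $f\notin\cl(K-i)$. The star at any vertex $a$ is a basis, and
the least subset of it that spans $f$ is $\{ai:i\in S-a\}$. So an element with
$|S|\leq1$ is a loop, and then $S$ is empty. An element with support $\{i,j\}$
is equal or parallel to $ij$, and one with support $\{i,j,k\}$ lies on the line
of that triangle. We call a support of size three a \emph{triple}.

\begin{LMA}
In a balanced matroid with a spanning clique on at least seven vertices, every
support has size at most three.
\end{LMA}
\begin{proof}
Let $f$ have support $S$. If $|S|=4$, choose distinct vertices $a,b\notin S$.
If $|S|\geq5$, choose them so that $|S\drop\{a,b\}|\geq5$. In either case
Lemma 4(a) applies with $e=ab$ and the triangles $\{ab,ai,bi\}$ for
$i\in S\drop\{a,b\}$.
\end{proof}

\begin{LMA}
Let $M$ be balanced, let $K$ be a clique of depth $c$ on a set $X$ of at least
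$c+9$ vertices, and let $Z$ be a basis of $M/K$. Take supports in $M/Z$. Call an
element \emph{new} if it is neither equal nor parallel in $M$ to an edge of $K$.\\
\textup{(a)}\ There do not exist $c+2$ new elements such that the support of each
has two vertices lying in none of the other supports.\\
\textup{(b)}\ There is a set of at most $6c+6$ vertices outside of which the
support of each new element has at most one vertex.\\
\textup{(c)}\ If $c=0$, then either all triples contain a common pair of vertices,
or there are at least three triples and they all lie in one set of four vertices.
\end{LMA}
\begin{proof}
(a) Suppose that $f_1,\ldots,f_{c+2}$ are such elements, with private pairs
$P_1,\ldots,P_{c+2}$. Let $O$ be the set of the remaining vertices of their
supports. By Lemma 5, $|O|\leq c+2$. Then $K'=K[X\drop O]$ is a clique in
$M'=M/K[O]$, of depth at most $c+1$, with at least seven vertices.

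No $f_a$ is a loop of $M'/K'$. For otherwise $f_a\in\cl(K)$, and on this flat $M$
agrees with $M/Z$. Being new, $f_a$ is then a fourth point on the line of a
triangle $ijk$, with $P_a=\{i,j\}$ and $k\in O$. So $\cl(K[O]\cup K')$ contains
this line and the edge $ik$, which is false.

Hence some set $D$ of at least two of the $f_a$ is a circuit of $M'/K'$; say
$f_1,f_2\in D$. In $M'/(D-f_1)$ the set $K'$ is still a clique, and it spans
$f_1$. By Lemma 5 some vertex $i\in P_1\cup P_2$ is missing from the support of
$f_1$ with respect to this clique. Then $D$ is dependent in $M'/(K'-i)$. Its
proper subsets are independent there, so it is a circuit. If $i\in P_a$, this
gives
$$f_a\in\cl\big((K-i)\cup(D-f_a)\big)\subseteq\cl\big((K-i)\cup Z\big),$$
a contradiction.

(b) Choose new elements one at a time, each with a pair of support vertices
outside all earlier supports. The support of each chosen element avoids all later
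pairs, and meets at most one earlier pair. So the graph of these conflicts is a
forest. Among $2c+3$ chosen elements there would be $c+2$ with no conflicts,
contrary to (a). The process therefore stops after at most $2c+2$ steps, and we
take the union of the chosen supports.

(c) By (a), any two distinct triples share two vertices. If there is no common
pair, then there are triples of the form $\{1,2,3\}$, $\{1,2,4\}$, $\{1,3,4\}$.
A triple meeting each of these twice lies in $\{1,2,3,4\}$.
\end{proof}

\begin{LMA}
There is an $m_0$ with the following property. If $M$ is balanced and $M/e$ has a
clique on $m\geq m_0$ vertices, then $M$ has a clique on $m-8$ vertices.
\end{LMA}
\begin{proof}
We may assume that $e$ is not a loop. Let $K$ be the clique in $M/e$. Call a
cycle of $K$ \emph{odd} if it is independent in $M$. A subgraph with a unique
cycle is independent in $M$ exactly when that cycle is odd. If $K[Y]$ is spanned
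in $M$ by one of its stars, then it does not span $e$, and so it is a clique in
$M$.

There is no set of eleven vertices $u_0,\ldots,u_5,w_1,\ldots,w_5$ all of whose
triangles are odd. For after contracting the edges $w_iu_i$, Lemma 4(a) would
apply with $a_i=u_{i-1}u_i$, $b_i=u_{i-1}w_i$, and $f=u_0u_5$. By Ramsey's
theorem, for large $m$ there is a set $Y$ of ten vertices with no odd triangle.
Then $K[Y]$ is a clique in $M$.

Call a path of length two or three \emph{bad} if it meets $Y$ exactly in its two
ends, and forms an odd cycle with the edge joining them. Suppose that there are
three vertex-disjoint bad paths. Restrict $M$ to these paths, $K[Y]$, and $e$,
and contract all but one edge of each path. The result contradicts Lemma 6(a)
with $Z=\{e\}$.

So by removing at most eight vertices we can destroy all bad paths. Let $o\in Y$
be a remaining vertex, and let $F$ be the flat of $M$ spanned by the remaining
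edges at $o$. For remaining vertices $p\in Y-o$ and $a,b\notin Y$, the cycles
$oap$ and $oabp$ are circuits of $M$. Thus $ap\in F$, and then $ab\in F$. The
remaining edges of $K[Y]$ lie in $F$ too. So the remaining vertices carry a clique
in $M$.
\end{proof}

Lemma 7 loses eight vertices each time a contraction is undone. We shall use
roundness to win them back. Let $M$ be simple and round. A \emph{chart} in $M$ is
a clique $K$ of depth $d\geq2$ on a vertex set $X$, together with hyperplanes
$H_i$ ($i\in X$), subject to two conditions. The edge $ij$ lies outside $H_i$ and
$H_j$ and no others; and each element not in $K$ lies outside at most one $H_i$.

Given a chart, put $Q=M/K$ and $A_i=E\drop(H_i\cup K)$. For $Y\subseteq X$ put
$E(Y)=\bigcap_{i\notin Y}H_i$, and let $W=E(\varnothing)$. We shall repeatedly
use the fact that an element outside a hyperplane is not spanned by elements
inside it. Charts have the following properties.\\
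$\bullet$\ Each $A_i$ spans $Q$, since the cocircuit $E\drop H_i$ spans $M$.\\
$\bullet$\ The flats $E(Y)$ shrink strictly with $Y$, so that
\begin{equation}\label{flats}
\rk E(Y)\leq d+|Y|-1.
\end{equation}
$\bullet$\ Adding the edges at $i$ to a subset of $E(\{i\})=W\cup A_i$ raises its
rank by $|X|-1$. Hence $Q$ and $M$ agree on $W\cup A_i$.\\
$\bullet$\ Similarly, if $a\in A_i$ and $b\in A_j$ are parallel in $Q$, where
$i\neq j$, then $\{a,b,ij\}$ is a triangle of $M$.

\begin{LMA}
A simple round matroid of rank $r$ with a chart of depth two is a restriction of
$T(r,k)$, where $k$ is the number of points of $Q$ that meet $\bigcup_iA_i$.
\end{LMA}
\begin{proof}
Label these points $1,\ldots,k$. Send the edge $ij$ to $x_i-x_j$, and an element
of $A_i$ with label $\alpha$ to $x_i-\alpha v$. By (\ref{flats}), $W$ has at most
one element; send it to $v$.

Let $D\subseteq E$. Suppose that the graph $(X,D\cap K)$ has $p$ components, of
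which $p'$ contain a vertex $i$ with $D\cap A_i\neq\varnothing$. Let
$\epsilon=1$ if $D$ meets $W$, or if two different labels occur in $D$ at one
component; let $\epsilon=0$ otherwise. The image of $D$ has rank
$|X|-p+p'+\epsilon$. We show that $D$ has the same rank.

For the upper bound when $\epsilon=0$, use the triangles noted above. When
$\epsilon=1$, apply (\ref{flats}) to the union of the $p'$ components. For the
lower bound, let $Y$ be a component, $i\in Y$, and $a\in A_i$. Add to
$E(X\drop Y)$ first $a$, and then the edges $ij$ with $j\in Y-i$. The rank rises
at each step, so $a$ is not spanned by $E(X\drop Y)\cup K[Y]$. Now start from
$D\cap K$. If $\epsilon=1$, add the element of $W$, or else two elements with
different labels at one component; either choice is independent in $Q$. Then add
one element at each of the $p'$ components not yet used. Every addition raises
the rank, as required.
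\end{proof}

\begin{PROP}
Let $M$ be a simple round balanced matroid of rank $r\geq500$, with a clique of
depth at most $12$. Then $M$ is a restriction of some $T(r,k)$, or of $K_{r+1}(R)$
for some core $R$ that is a minor of $M$. Moreover, $M$ has a clique of depth at
most three.
\end{PROP}
\begin{proof}
Remove from the clique the vertices given by Lemma 6(b), enlarging that set if
necessary so that it has at least two members. The hyperplanes that define
supports then make the remainder a chart, of depth $d\leq90$. We use the notation
above for this chart.

Since each $A_j$ spans $Q$, every set $J$ of $d$ vertices has a \emph{transversal
basis}: a basis $Z=\{a_j:j\in J\}$ of $Q$ with $a_j\in A_j$. Given such a basis,
introduce a new symbol $j^*$ for each $j\in J$, and put
$$H_{j^*}=\cl\big(K\cup(Z-a_j)\big),\qquad J(f)=\{j\in J:f\notin H_{j^*}\}.$$
Thus $J(f)$ indexes the least subset of $Z$ that spans $f$ in $Q$.

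The clique $K$ spans $M/Z$, and we take supports there. For $i\notin J$ we have
$\cl((K-i)\cup Z)=H_i$. For $j\in J$, the hyperplanes $\cl((K-j)\cup Z)$ and
$H_{j^*}$ both meet $H_j$ exactly in the flat $\cl((K-j)\cup(Z-a_j))$, which has
rank $r-2$. Therefore an element $f\in W$ has support $J(f)$, and an element
$f\in A_i$ with $i\notin J$ has support $\{i\}\cup J(f)$. By Lemma 5, $|J(f)|$ is
two or three in the first case, and one or two in the second. Call $i\notin J$
\emph{irregular} for $Z$ if $|J(f)|=2$ for some $f\in A_i$.

Consider the following condition on $Z$ and two vertices $s,t\in J$, where
$U=J\drop\{s,t\}$ and $L=\cl_Q\{a_s,a_t\}$.
\begin{quote}
$(*)$\ Every triple contains $\{s,t\}$. Every element of $\bigcup_{i\in X}A_i$
lies in $L$, or is equal or parallel in $Q$ to some $a_u$ with $u\in U$.
\end{quote}
We first show that $(*)$ implies the conclusion. Let
$X^*=X\cup\{u^*:u\in U\}$, a set of size $r-1$. By $(*)$, each element lies outside
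at most two of the hyperplanes $H_x$ with $x\in X^*$. Regard an element outside
$H_x$ and $H_{x'}$ as an edge $xx'$. By $(*)$ again, all such edges lie in the flat
$F=\cl(K\cup\{a_u:u\in U\})$, of rank $|X^*|-1$. Since $M$ is round, every two
vertices of $X^*$ are joined by an edge. So for nonempty $Y\subseteq X^*$ the
flats $F\cap\bigcap_{x\notin Y}H_x$ shrink strictly with $Y$, and have rank at
most $|Y|-1$. It follows that cycles are dependent, and in particular that there
are no multiple edges. Forests are independent, as one sees by removing leaves.
Thus the edges form a clique on $X^*$, and we have a chart of depth two. Lemma 8
completes the argument.

Now there are two cases.\\

\noindent$\bullet$\ \
\emph{Every transversal basis has at least two irregular vertices.}\\
Fix $Z$, with irregular vertices $i$ and $i'$. Any two triples share two vertices,
so there are triples $\{i,s,t\}$ and $\{i',s,t\}$ with $s,t\in J$. No triple
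contains both $i$ and $i'$, since only the edge $ii'$ lies outside both $H_i$ and
$H_{i'}$. Hence every triple contains $\{s,t\}$. This proves $(*)$, except for the
elements of $A_j$ with $j\in J$.

Choose a transversal basis $Z'$ on a set $J'$ disjoint from $J\cup\{i\}$. By what
was just shown, $Z'$ consists of two elements of $L$, indexed say by $s'$ and
$t'$, and one element parallel in $Q$ to each $a_u$. The elements $a_s$, $a_t$,
and some element of $A_i$ give three distinct points of $L$. One of them is not a
point of $Z'$, and so yields a triple for $Z'$ that meets $J'$ in $\{s',t'\}$.
Thus $\{s',t'\}$ is the common pair of the triples for $Z'$. The previous
paragraph, applied to $Z'$, now covers the sets $A_j$ with $j\in J$. So $(*)$
holds.\\

\noindent$\bullet$\ \
\emph{Some transversal basis has at most one irregular vertex.}\\
Remove $J$, and the irregular vertex if there is one, from $X$. What remains is a
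chart of depth at most $181$. For each remaining vertex $i$, the old set $A_i$
consisted of one element parallel in $Q$ to each $a_j$. The new $A_i$ also
contains the edges from $i$ to the removed vertices. Its size equals the new
depth, so it is a basis of the new $Q$. Corresponding elements of $A_i$ and
$A_{i'}$ form triangles with $ii'$. So in the new chart all the $A_i$ are parallel
copies of one basis of $Q$.

Work with this chart from now on, and fix a transversal basis $Z$ on a set $J$.
In $M/Z$ each element of each $A_i$ is a loop or parallel to an edge, so all
triples come from $W$ and lie in $J$. If they all contain some pair in $J$, then
$(*)$ holds. Otherwise, by Lemma 6(c), there are at least three triples, all
within a set $I\subseteq J$ of size four. Let $P=\{f\in W:|J(f)|=3\}$. As $M/Z$ and
$M$ agree on $W$, the restriction $R$ of $M/Z$ to $K[I]\cup P$ is a core.

This time let $X^*=X\cup\{j^*:j\in J\}$, a set of size $r+1$, and let
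$I^*=\{j^*:j\in I\}$. Each element of $E\drop P$ lies outside exactly two of the
hyperplanes $H_x$, and we regard it as an edge of a graph $G$ on $X^*$. By
roundness, $G$ contains every edge that is not within $I^*$. For nonempty $Y$, the
flat $\bigcap_{x\notin Y}H_x$ again has rank at most $|Y|-1$. To see this, shrink
$X^*$ to $Y$ one vertex at a time, keeping a vertex outside $I^*$ for as long as
possible. As before, $M|G$ is the cycle matroid of $G$. In particular $M$ has a
clique of depth three.

It remains to verify (\ref{gpc}). Let $F$ be a forest in $G$. The matroid
$(M/F)|P$ is unchanged if $F$ is replaced by another forest with the same
components. It is also unchanged if we add or remove a pendant edge whose leaf is
outside $I^*$, since such an edge is a coloop of the restriction of $M$ to the
forest and $P$. Using these moves we can discard the components that avoid $I^*$,
and turn each other component into a star with its leaves in $I^*$ and its centre
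outside $I^*$. We can then move each centre to any unused vertex outside $I^*$.
So $(M/F)|P$ depends only on the partition $\pi$ that $F$ induces on $I^*$. The
element $a_j$ is the edge $jj^*$ of $G$. Taking $F$ to be the union of $Z$ and a
forest in $K[I]$ therefore shows that $(M/F)|P=(R/\pi)|P$. Thus $M$ is a
restriction of $K_{r+1}(R)$.
\end{proof}

\begin{THM}
There is an $n_0$ with the following property. Every simple round balanced
matroid $M$ of rank $r$ with an $M(K_{n_0})$-minor is a restriction of some
$T(r,k)$, or of $K_{r+1}(R)$ for some core $R$ that is a minor of $M$.
\end{THM}
\begin{proof}
Let $n_0=\max(501,m_0+3)$. We show by induction on $r$ that $M$ has a clique of
depth at most $12$, so that Proposition 9 applies. If $r=n_0-1$ then $M$ has a
spanning clique. Otherwise, for some element $e$ the simplification of $M/e$
satisfies the hypothesis. By induction and Proposition 9 it has a clique of depth
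at most three, and hence one on $r-3\geq m_0$ vertices. By Lemma 7, $M$ has a
clique on $r-11$ vertices. This clique has depth $12$.
\end{proof}

\begin{THM}
There is an $r_0$ such that a simple round matroid $M$ of rank $r\geq r_0$ has the
half-plane property if and only if one of the following holds:\\
\textup{(a)}\ $M$ is uniform;\\
\textup{(b)}\ $M$ is a restriction of $T(r,k)$ for some $k$;\\
\textup{(c)}\ $M$ is a restriction of $K_{r+1}(R)$ for one of the cores $R$ listed
in Proposition 1.
\end{THM}
\begin{proof}
All these matroids are HPP, by Propositions 1 and 2 and the facts quoted above.
Conversely, let $M$ be HPP, and hence balanced. Choose $n\geq n_0$ large enough
for Lemma 3. If $r_0$ is large, then $M$ has a $U_{n,2n}$-, $M(K_n)$-, or
$B(K_n)$-minor. The last is excluded by Lemma 4(b). A simple round matroid is
$3$-connected, so the first gives (a) by Lemma 3. The second gives (b) or (c) by
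Theorem 10 and Proposition 1, since a core that is a minor of $M$ is HPP.
\end{proof}

The constant $r_0$ comes from Ramsey's theorem and from \cite{GK}, and we have not
tried to estimate it. We do not know whether roundness in Theorem 10 can be
weakened to a fixed amount of vertical connectivity.\\

Our application has no connectivity hypothesis. Fix $\ell\geq2$, and let
$\mathcal B$ be the class of balanced matroids with no $U_{2,\ell+2}$-minor. Write
$\varepsilon(M)$ for the number of points of $M$, and put
$$p(r)=\varepsilon(T(r,\ell))=\binom{r+1}{2}+(\ell-2)(r-1).$$
The class $\mathcal B$ is minor-closed and contains the graphic matroids. By
Lemma 4(a) it omits a spike over every finite field. The following results
therefore apply to it.\\
$\bullet$\ For $M\in\mathcal B$ of rank $r$ we have $\varepsilon(M)=O(r^2)$
(the Growth Rate Theorem \cite{GKW}).\\
$\bullet$\ For each $n$ there is an $\alpha$ such that every $M\in\mathcal B$ with
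$\varepsilon(M)>\alpha\rk M$ has an $M(K_n)$-minor \cite{GW}.\\
$\bullet$\ Suppose that $\varepsilon(M)>p(\rk M)$ for members of $\mathcal B$ of
arbitrarily large rank. Then for each $s$ there is such a member $M$, of
arbitrarily large rank $r$, for which one of two things holds. Either $M$ has a
spanning clique, or $M$ is vertically $s$-connected and has an independent set of
$s$ elements $e$ with $\varepsilon(M)-\varepsilon(M/e)>p(r)-p(r-1)$
(Theorem 6.1 of \cite{GN}).\\
$\bullet$\ For all $m>t$ there is an $n$ with the following property. Let
$M\in\mathcal B$ be vertically $(t+1)$-connected with an $M(K_n)$-minor, and let
$Y\subseteq E$ have rank at most $t$. Then $M$ has a minor of rank $m$ that has a
spanning clique and has $M|Y$ as a restriction \cite{GN}.

Here $M$ is \emph{vertically $s$-connected} if
$\rk F_1+\rk F_2-\rk M\geq s-1$ whenever $E$ is the union of proper flats $F_1$
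and $F_2$.

\begin{THM}
Let $\ell\geq2$ and let $r$ be sufficiently large. A simple balanced matroid of
rank $r$ with no $U_{2,\ell+2}$-minor has at most
$$\binom{r+1}{2}+(\ell-2)(r-1)$$
elements, with equality if and only if it is isomorphic to $T(r,\ell)$. The same
holds with ``Rayleigh'' or ``HPP'' in place of ``balanced''.
\end{THM}
\begin{proof}
Contracting $v$ in $T(r,\ell)$ gives a graphic matroid. Contracting any other
element and simplifying gives $T(r-1,\ell)$. Hence $T(r,\ell)$ has no
$U_{2,\ell+2}$-minor. It is HPP by Proposition 2, so it suffices to prove the
bound and the uniqueness for $\mathcal B$.

Let $M\in\mathcal B$ be simple of rank $r$, and let $\cL$ be a set of long lines
through an element $e$. Let $\rho(\cL)$ be the rank in $M/e$ of the union of these
lines, and put
$$\sigma(\cL)=\sum_{L\in\cL}(|L|-2)-\rho(\cL).$$
This does not decrease when lines are added. Call $e$ \emph{special} if
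$\sigma(\cL)\geq\ell-1$ for some $\cL$. A special element stays special in any
simple extension. When $\cL$ consists of all the long lines through $e$,
\begin{equation}\label{loss}
\varepsilon(M)-\varepsilon(M/e)=1+\rho(\cL)+\sigma(\cL),
\end{equation}
whereas $p(r)-p(r-1)=r+\ell-2$.

The lines of $\cL$ give points of $M/e$, and $\sigma(\cL)$ is the nullity of this
set of points plus $\sum_L(|L|-3)$. By Lemma 4(a), circuits among these points have
size at most five. By selecting fundamental circuits and lines with at least four
points, we see that a special element has a witness $\cL$ with at most
$5(\ell-1)$ lines.

Suppose first that $M$ has a spanning clique and $r\geq8$. We claim that
$\varepsilon(M)\leq p(r)$, and that the special elements have rank at most three.
Apply Lemma 6(c).

If all triples contain a pair $\{s,t\}$, then the other vertices carry a chart of
depth two, with $W=\{st\}$. Since $Q$ has at most $\ell+1$ points, Lemma 8 embeds
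$M$ in $T(r,\ell)$. Each element $e\neq v$ of $T(r,\ell)$ lies in a spanning
clique, so for it (\ref{loss}) holds with $\rho=r-1$ and $\sigma=\ell-2$. Thus only
$v$ can be special.

If instead all triples lie in a set $I$ of four vertices, then
$\varepsilon(M)\leq\binom{r+1}{2}+4(\ell-2)\leq p(r)$. The star at a vertex outside
$I$ is a cocircuit. So the long lines through an edge at that vertex are just the
triangles of the clique through it, and have $\sigma=0$. Thus the special elements
lie in the plane of $K[I]$. This proves the claim.

Put $t=20\ell$. The witnesses for any four special elements together have rank at
most $t$. The claim and the last result quoted above therefore give the following
statement.
\begin{quote}
$(**)$\ If $M\in\mathcal B$ is simple and vertically $(t+1)$-connected, and has a
sufficiently large clique minor, then its special elements have rank at most
three.
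\end{quote}
By (\ref{loss}), an element $e$ with
$\varepsilon(M)-\varepsilon(M/e)>p(r)-p(r-1)$ is special. So both outcomes of
Theorem 6.1 of \cite{GN} are impossible for $s=t+1$: the first by the claim, and
the second by $(**)$ and \cite{GW}. This proves the bound for all large $r$.

Now let $M\in\mathcal B$ be simple with $p(r)$ elements, where $r$ is large. By the
bound, every element $e$ has $\varepsilon(M)-\varepsilon(M/e)\geq r+\ell-2$.
Suppose that $E$ is the union of proper flats $F_1,F_2$, of ranks $r_1,r_2$. Every
long line through an element $e\notin F_2$ lies in $F_1$. Hence $|F_1|\geq r$, and
by (\ref{loss}) each such $e$ is special. Likewise $|F_2|\geq r$. So $r_1$ and
$r_2$ tend to infinity with $r$, and the bound gives $p(r)\leq p(r_1)+p(r_2)$. But
$$p(r_1+r_2-t)=p(r_1)+p(r_2)+r_1r_2-O(r_1+r_2),$$
so $r_1+r_2-t>r$. As this holds for every such pair of flats, $M$ is vertically
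$(t+1)$-connected. If there is any such pair, we may take $F_1=\cl(E\drop F_2)$.
The special elements then have rank at least $r_1>3$, contrary to $(**)$. Thus $M$
is round.

By \cite{GW}, Theorem 10 now applies to $M$. If a core $R$ is a minor of $M$, then
$\ell\geq3$ and $K_{r+1}(R)$ has at most $\binom{r+1}{2}+4(\ell-2)<p(r)$ elements.
So $M$ is a restriction of some $T(r,k)$, and we may assume that all $k$ values of
$\alpha$ are used. Being round, $M$ contains every $x_i-x_j$, and at least two
vectors $x_i-\alpha v$ for each $i$. Contracting all the $x_i-x_j$ shows that
$k\leq\ell+1$. We can therefore choose $i$ so that every value of $\alpha$ is used
at some other index. Contract the $x_j-x_{j'}$ with $j,j'\neq i$, and one vector
$x_i-\alpha v$. The result is a line with $k+1$ points, so $k\leq\ell$. By counting
elements, $M\cong T(r,\ell)$.
\end{proof}

\end{document}
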